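# Coarse Brownian Dynamics for Nematic Liquid Crystals: An Exact Closure and Exact Bifurcation Diagrams

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Coarse ("equation-free") computations for the Doi model assume that the scalar order parameter obeys a closed evolution equation. We prove that it does. For axisymmetric distributions and *every* intensity $U$ of the Maier–Saupe potential, there is a one-dimensional inertial manifold that is a graph over the whole physical range of the order parameter. It tracks all solutions exponentially; we identify the optimal rate and show that it is at least $16/3$. Without symmetry, the rotations of this curve attract uniformly and exponentially if and only if $U<5$. Brownian dynamics with $N$ rods and time step $\Delta t$ obeys the closure to within $O(N^{-1/2}+\Delta t)$, uniformly in time. Finally, with maximum entropy lifting the coarse timestepper has exactly the correct steady states and numbers of unstable directions, for every $U$ and every reporting horizon.

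## INTRODUCTION

The orientational order of a solution of rigid rods is described by a distribution on the sphere, whose moments satisfy an infinite hierarchy of equations. Rheological models usually truncate this hierarchy with an approximate closure. Siettos, Graham and Kevrekidis$^{1}$ instead computed the bifurcation diagram of the Doi model$^{2}$ from short Brownian dynamics (BD) runs. Their method rests on a hypothesis, supported by a heuristic argument and by simulation: all moments rapidly become functions of the scalar order parameter $S$. Their diagram was approximate. The turning point appeared at $U\approx4.6$ rather than $4.488$, and the unstable oblate branch appeared stable.

Later work has addressed parts of this problem. Sieber, Marschler and Starke$^{3}$ proved convergence of implicit equation-free schemes, *assuming* an attracting slow manifold on which the coarse variables are coordinates. Vukadinovic$^{4}$ constructed inertial manifolds for the Doi model. Their dimension must be taken large enough to satisfy a spectral gap condition, so they give no equation for $S$. For the planar analogue of the model, Giacomin, Pakdaman and Pellegrin$^{5}$ showed that the attractor is a disk and suggested that it is a graph over the order parameter. Order-preserving mean field equations are known to have monotone orbits connecting their steady states.$^{6,7}$

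In this paper we prove the hypothesis of Ref. 1, with no gap condition or restriction on $U$, in the axisymmetric class in which it was used (Theorem 1). We then find exactly when the symmetry can be dropped (Theorem 2), transfer the closure to the stochastic simulator (Theorem 3), and remove the closure error from the bifurcation diagram (Theorem 4). The main step is a squeezing property of the kind used in inertial manifold theory.$^{8}$ We derive it from monotonicity and free energy dissipation; it is related to the exponential separation of strongly monotone systems.$^{9}$

With unit rotational diffusivity, the Smoluchowski equation for the density $\psi$ relative to the uniform probability measure $\sigma$ is

$$\partial_t\psi=\nabla^2\psi-\nabla\cdot\big(\psi\nabla(\beta\,\mathbf u\cdot\mathbf Q[\psi]\mathbf u)\big),\qquad \mathbf Q[\psi]=\int(\mathbf{uu}-\tfrac13\mathbf I)\psi\,d\sigma, \tag{1}$$

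where $\beta=3U/2>0$ and $\nabla$ is the gradient on the sphere. The BD simulator of Ref. 1 updates $N$ unit vectors by

$$\mathbf u_i\leftarrow \mathbf y_i/|\mathbf y_i|,\qquad \mathbf y_i=\mathbf u_i+\Delta t\,\nabla(\beta\,\mathbf u\cdot\mathbf Q_N\mathbf u)|_{\mathbf u_i}+\sqrt2\,\Delta\mathbf w_i . \tag{2}$$

Here $\mathbf Q_N$ is the ensemble average of $\mathbf{uu}-\mathbf I/3$. The increments $\Delta\mathbf w_i$ are independent and symmetric, have covariance $\mathbf I\Delta t$, and are $O(\sqrt{\Delta t})$. A *coarse timestepper* consists of

(a) *lifting* a value of the order parameter to a distribution consistent with it;

(b) *running* the simulator over a reporting horizon $T$;

(c) *restricting* the result to its order parameter.

Let $\mathcal P$ be the probability measures on the sphere that are invariant under $\mathbf u\to-\mathbf u$, and let $\mathcal P_z$ be those that are also symmetric about the $z$ axis. Put $z=|u_z|$ and $S(\mu)=\frac12\int(3z^2-1)\,d\mu$. We write $\|\cdot\|$ for the norm of $H^{-6}$, the dual of $H^6\subset C^4$; in this norm $\mathcal P$ is compact. Constants $C,c>0$ may depend on $U$ and on the chosen decay rate, but not on the initial data.

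We use the following standard parabolic estimates. Equation (1) defines a semiflow $P_t$ on $\mathcal P$, which commutes with rotations. For $t\ge\tau>0$ the densities are smooth and bounded below, uniformly in the data. Furthermore,

$$\|P_t\mu-P_t\nu\|\le e^{Ct}\|\mu-\nu\|,\qquad \|P_t\mu-P_t\nu\|_{C^k}\le C_{k,t}\|\mu-\nu\|\quad(t>0). \tag{3}$$

If $\partial_th=-Ah$ is the linearization at a steady state $\psi_*$, then

$$\|P_t\mu-P_t\nu-e^{-tA}(\mu-\nu)\|_{C^k}\le C_{k,t}\big(\|\mu-\psi_*\|+\|\nu-\psi_*\|\big)\|\mu-\nu\| . \tag{4}$$

Both follow from Sobolev energy estimates and smoothing. Indeed, the difference $h$ of two solutions satisfies a heat equation with a smooth bounded drift and a source linear in the five numbers $\mathbf Q[h]$. The bounds (3) also hold for $e^{-tA}$, and for (1) with a prescribed bounded $\mathbf Q(t)$.

The free energy $\mathcal F[\psi]=\int\psi\ln\psi\,d\sigma-\frac\beta2|\mathbf Q[\psi]|^2$ decreases strictly along every solution that is not steady. The steady states are known.$^{10,11}$ Up to rotation they are the densities $\psi_b\propto e^{bz^2}$ with

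$$b=0\qquad\text{or}\qquad \beta\,m(b)=1,\quad m(b)=\langle z^2(1-z^2)\rangle_{\psi_b}.$$

Two prolate branches ($b>0$) appear at $U^*\approx4.4876$. The lower one crosses the isotropic state at $U=5$ and continues as the oblate branch ($b<0$). In particular $\mathcal P_z$ contains at most three steady states, and none is oblate when $U<5$.

## RESULTS

**Linearization at the steady states.** We first collect the spectral information that we need; its structure is that found in Ref. 11. Let $\mathcal K=-\nabla\cdot(\psi_*\nabla\,\cdot\,)$. On even functions of mean zero,

$$Ah=\mathcal K\big(h/\psi_*-\beta\,\mathbf u\cdot\mathbf Q[h]\mathbf u\big).$$

This operator is self-adjoint for $\langle h,g\rangle_*=\int h\,\mathcal K^{-1}g\,d\sigma$, with discrete spectrum and smooth eigenfunctions. By smoothing, the modes with eigenvalue at least $\lambda$ contribute at most $Ce^{-\lambda t}\|h\|$ to $e^{-tA}h$ in the maximum norm, for $t\ge1$.

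Let $\mathcal C$ be the covariance of $\mathbf{uu}$ under $\psi_*$, acting on traceless symmetric tensors. Write

$$h=\psi_*(\mathbf u\cdot\mathbf H\mathbf u-\langle\mathbf u\cdot\mathbf H\mathbf u\rangle)+h_\perp,\qquad \mathbf H=\mathcal C^{-1}\mathbf Q[h].$$

Then $\mathbf Q[h_\perp]=0$, the two terms are orthogonal in $L^2(d\sigma/\psi_*)$, and

$$\langle Ah,h\rangle_*=\int \frac{h^2}{\psi_*}d\sigma-\beta|\mathbf Q[h]|^2=\mathbf Q[h]:(\mathcal C^{-1}-\beta)\mathbf Q[h]+\int\frac{h_\perp^2}{\psi_*}d\sigma. \tag{5}$$

Thus $A$ has as many negative, and as many zero, eigenvalues as $I-\beta\mathcal C$.

At $b=0$ we have $I-\beta\mathcal C=(1-U/5)I$. For $b\ne0$, the eigenvalues of $\mathcal C$ on axial, tilting and biaxial tensors are $dS(\psi_b)/db$, $m(b)$ and $\frac14\langle(1-z^2)^2\rangle$. Integration by parts gives

$$S(\psi_b)=b\,m(b),\qquad \langle(1-z^2)(5z^2-1)\rangle=2b\langle z^2(1-z^2)^2\rangle .$$

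The corresponding eigenvalues of $I-\beta\mathcal C$ are therefore

$$-\beta b\,m'(b)\ \ (\text{once}),\qquad 0\ \ (\text{twice}),\qquad \tfrac12\beta b\langle z^2(1-z^2)^2\rangle\ \ (\text{twice}). \tag{6}$$

The two zero modes are the infinitesimal rotations of $\psi_b$.

The derivative $m'$ vanishes only at the turning point. Indeed, $z^2(1-z^2)-c$ changes sign at most twice, so by Descartes' rule for Laplace transforms $m(b)=c$ has at most two roots, counted with multiplicity. Since $m>0$ and $m(\pm\infty)=0$, the only critical point of $m$ is its maximum.

**Coarse Closure for the axisymmetric model.** At a steady state in $\mathcal P_z$, let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$ on axisymmetric functions, with normalized eigenfunctions $\phi_j$. Let $\gamma_U$ be the smallest value of $\lambda_2$ over these steady states. For $U<U^*$, for example, $\gamma_U=20$.

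**Theorem 1.** *Let $U>0$. Then $\gamma_U\ge16/3$, and there is a Lipschitz curve $\Gamma:[-\frac12,1]\to\mathcal P_z$, with $S(\Gamma(s))=s$, that has the following properties.*

*(a) $P_t\Gamma(s)=\Gamma(\Phi_t(s))$ for $t\ge0$, where $\Phi_t$ is the flow of the Lipschitz equation*

$$\frac{dS}{dt}=f(S),\qquad f(S)=-6S+9US\,\langle z^2(1-z^2)\rangle_{\Gamma(S)}. \tag{7}$$

*(b) Let $0<\gamma<\gamma_U$. For every $\mu\in\mathcal P_z$ there is an $s_*$ such that, for all $t\ge0$,*

$$\|P_t\mu-\Gamma(\Phi_t(s_*))\|+\|P_t\mu-\Gamma(S(P_t\mu))\|\le Ce^{-\gamma t}\,\|\mu-\Gamma(S(\mu))\|. \tag{8}$$

*(c) The steady states in $\mathcal P_z$ are exactly the $\Gamma(s)$ with $f(s)=0$, and $f'(s)=-\lambda_1$ at each of them.*

*(d) Estimate (8) is false for every $\gamma>\gamma_U$.*

The proof uses four lemmas. The first says that solutions spend all but a bounded time near steady states.

**Lemma 1.** *For every $\eta>0$ there is an $n(\eta)$ such that, for all $\mu\in\mathcal P$ and $L\ge1$, at most $n(\eta)$ of the points $P_{kL}\mu$, $k\ge1$, lie at distance $\eta$ or more from the set of steady states.*

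*Proof.* The set $P_1\mathcal P$ is forward invariant and compact in $C^\infty$, and $\mathcal F$ is continuous and bounded on it. The continuous function $\mathcal F[\psi]-\mathcal F[P_1\psi]$ vanishes there only at steady states. Each point in question therefore uses up at least a fixed amount $c(\eta)$ of free energy. ∎

For $\mu\in\mathcal P_z$ define the *tail* $G_\mu(z)=\mu\{|u_z|>z\}$, and likewise for signed measures. We write $\mu\preceq\nu$ if $G_\mu\le G_\nu$. Two measures *cross* if neither lies strictly below the other; this includes the case of equality.

With $w=G_\nu-G_\mu$ we have $S(\nu)-S(\mu)=3\int_0^1zw\,dz$. Hence **measures with the same order parameter cross**. The symmetrization $\bar\varphi(z)$ of a test function satisfies $|\bar\varphi'|\le Cz\|\varphi\|_{C^2}$, so

$$\|\nu-\mu\|\le C\,(S(\nu)-S(\mu))\qquad\text{if }\mu\preceq\nu. \tag{9}$$

Put $\omega(z)=z(1-z^2)$. For a bounded axisymmetric $h$ of mean zero,

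$$|G_h(z)|\le\min(z,1-z)\|h\|_\infty\le\tfrac43\|h\|_\infty\,\omega(z). \tag{10}$$

**Lemma 2.** *If $\mu\preceq\nu$ and $t>0$, then*

$$G_{P_t\nu}-G_{P_t\mu}\ge c(t)\,(S(\nu)-S(\mu))\,\omega .$$

*Likewise, $G_h\ge0$ implies $G_{e^{-tA}h}\ge c(t)S(h)\,\omega$ for smooth $h$.*

*Proof.* By (3) we may assume smooth data. Ordered pairs are approximated by smooth ordered pairs, obtained by compressing the range of $z$ slightly and adding a small independent noise.

Let $w=G_{P_t\nu}-G_{P_t\mu}$, $\delta(t)=3\int zw\,dz$ and $b(t)=\beta S(P_t\nu)$, so that $|b|\le\beta$. Integrating (1) over $(z,1)$ and subtracting gives

$$w_t=(1-z^2)(w_{zz}-2bzw_z)+2\beta\,\delta(t)\,\omega\,P_t\mu,\qquad w(0)=w(1)=0. \tag{11}$$

Without its last term, (11) has a positivity preserving propagator, by the maximum principle. Duhamel's formula thus gives a linear Volterra equation for $\delta$ with nonnegative data and a bounded nonnegative kernel. So $\delta\ge0$, and then $w\ge0$.

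Put $K=6+4\beta$. Multiplying (11) by $3z$ and integrating,

$$\delta'\ge3\int\big(-6+4b(1-2z^2)\big)zw\,dz\ge-K\delta .$$

In addition,

$$(1-z^2)(\omega''-2bz\omega')=\big(-6-2b(1-3z^2)\big)\omega\ge-K\omega ,$$

so the propagator maps $\omega$ to at least $e^{-K\tau}\omega$ over a time $\tau$. Since $P_s\mu\ge c(t)$ for $s\in[t/2,t]$, that part of the Duhamel integral gives the claim. The linearized equation is (11) with $b$ constant and $P_t\mu=\psi_*$, and the same proof applies. ∎

Strict order is therefore preserved. Consequently, two solutions that cross at some time cross at all earlier times.

**Lemma 3.** *At each steady state in $\mathcal P_z$ we have $\lambda_1<\lambda_2$ and $\lambda_2\ge16/3$, and $G_{\phi_1}\ge c\,\omega$ for a suitable choice of sign.*

*Proof.* In terms of $w=G_h\in H_0^1(0,1)$, the Rayleigh quotient of $A$ is

$$\frac{\int w'^2/\psi_b\,dz-6\beta\big(\int zw\,dz\big)^2}{\int w^2/\big((1-z^2)\psi_b\big)\,dz}. \tag{12}$$

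If $w$ changes sign, replacing it by $|w|$ strictly lowers the quotient. Every ground state thus has a tail of one sign, and Lemma 2 gives $|w|\ge c\,\omega$. Two such functions cannot be orthogonal, so $\lambda_1$ is simple.

Every two-dimensional subspace contains a nonzero $w$ with $\int zw\,dz=0$. Hence $\lambda_2$ is at least the infimum of (12) with the term in $\beta$ deleted. For $w=\psi_b^{1/2}v$, that quotient has numerator $\int(v'^2+b^2z^2v^2-bv^2)\,dz$ and denominator $\int v^2/(1-z^2)\,dz$. For $v\in C_c^\infty(0,1)$,

$$0\le\int\Big(\frac{v'}3+\Big(|b|z-\frac1{3z}\Big)v\Big)^2dz=\int\Big(\frac{v'^2}9+b^2z^2v^2-|b|v^2\Big)dz .$$

The numerator is therefore at least $\frac89\int v'^2dz$. Finally, $\int v'^2dz\ge6\int v^2/(1-z^2)\,dz$, because $\omega>0$ solves $-\omega''=6\omega/(1-z^2)$. ∎

We can now prove the key estimate.

**Lemma 4 (squeezing).** *Let $0<\gamma<\gamma_U$ and $\mu,\nu\in\mathcal P_z$. If $P_T\mu$ and $P_T\nu$ cross, then*

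$$\|P_T\mu-P_T\nu\|\le Ce^{-\gamma T}\|\mu-\nu\| .$$

*Proof.* We claim that there are $L\ge1$ and $\eta>0$ for which

$$\|P_L\mu-P_L\nu\|\le e^{-\gamma L}\|\mu-\nu\| \tag{13}$$

whenever $P_L\mu$ and $P_L\nu$ cross, and $\mu$ and $\nu$ each lie within $\eta$ of a steady state.

Fix $L$ and suppose that no $\eta$ works. Then (13) fails along sequences $\mu_n\ne\nu_n$ that converge to steady states $\psi_b,\psi_{b'}\in\mathcal P_z$, with $P_L\mu_n$ and $P_L\nu_n$ crossing.

Suppose first that $b<b'$. The ratio $\psi_{b'}/\psi_b$ increases with $z$, so $\psi_b\preceq\psi_{b'}$. By Lemma 2 their tails differ by at least $c\,\omega$. By (3) and (10), $P_L\mu_n$ then lies strictly below $P_L\nu_n$ for large $n$, a contradiction. The case $b>b'$ is symmetric.

Hence $b=b'$, and (4) gives

$$g_n:=\frac{P_L\mu_n-P_L\nu_n}{\|\mu_n-\nu_n\|}=a_n\phi_1+r_n,\qquad \|r_n\|_\infty\le Ce^{-\gamma_UL}+o(1).$$

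By Lemma 3 and (10), the pair would be strictly ordered if $c|a_n|>\frac43\|r_n\|_\infty$. Therefore $\|g_n\|\le C_1e^{-\gamma_UL}+o(1)$, where $C_1$ does not depend on $L$. This is a contradiction once $L$ is so large that $C_1e^{-\gamma_UL}<e^{-\gamma L}$, and the claim follows.

Now divide $[0,T]$ into intervals of length $L$ and a remainder. The two solutions cross throughout $[0,T]$. By Lemma 1, (13) applies on all but at most $2n(\eta)+1$ of the full intervals. On the others, and on the remainder, we use (3). ∎

*Proof of Theorem 1.* (a) Let $\mu_-$ be the uniform measure on the equator, and let $\mu_+\in\mathcal P_z$ be concentrated at the poles. These are the least and greatest elements of $\mathcal P_z$. By Lemma 2, $P_t\mu_-$ increases with $t$ and $P_t\mu_+$ decreases. Thus

$$\{P_t\mu_-\}_{t\le T}\ \cup\ \{P_T((1-\theta)\mu_-+\theta\mu_+)\}_{0\le\theta\le1}\ \cup\ \{P_t\mu_+\}_{t\le T}$$

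is a totally ordered path from $\mu_-$ to $\mu_+$. By (9) it is the image of a curve $\Gamma_T:[-\frac12,1]\to\mathcal P_z$, parametrized by $S$, whose Lipschitz constant does not depend on $T$. Moreover, $P_t$ maps $\Gamma_T$ into $\Gamma_{T+t}$.

Let $T'>T$. The curves $\Gamma_T$ and $\Gamma_{T'}$ share the two arcs $\{P_t\mu_\pm\}_{t\le T}$, and their remaining points lie in $P_T\mathcal P_z$. Since $\Gamma_T(s)$ and $\Gamma_{T'}(s)$ cross, Lemma 4 gives

$$\|\Gamma_T(s)-\Gamma_{T'}(s)\|\le Ce^{-\gamma T}.$$

The curves therefore converge uniformly to a curve $\Gamma$ that is Lipschitz, ordered and forward invariant. Testing (1) against $(3z^2-1)/2$ gives (7).

(b) Put $s_0=S(\mu)$ and $d=\|\mu-\Gamma(s_0)\|$, and let $T\ge1$. Since $P_T\mu_-\preceq P_T\mu\preceq P_T\mu_+$, the intermediate value theorem gives an $s_T$ with $\Phi_T(s_T)=S(P_T\mu)$. The solutions starting from $\mu$ and $\Gamma(s_T)$ then cross throughout $[0,T]$.

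For $s>s_0$, Lemma 2, (3) and (10) give

$$G_{P_1\Gamma(s)}-G_{P_1\mu}\ge\big(c(s-s_0)-Cd\big)\,\omega ,$$

and a symmetric bound holds for $s<s_0$. Crossing at time 1 thus forces $|s_T-s_0|\le Cd$, so $\|\mu-\Gamma(s_T)\|\le Cd$. By Lemma 4,

$$\|P_t\mu-P_t\Gamma(s_T)\|\le Ce^{-\gamma t}d\qquad(0\le t\le T).$$

Any limit point $s_*$ of $s_T$ as $T\to\infty$ gives the bound on the first term of (8). The bound on the second follows because $S$ and $\Gamma$ are Lipschitz.

(c) Steady states lie on $\Gamma$ by (8), and by (a) they correspond to the zeros of $f$. Let $\psi_*=\Gamma(\bar s)$ be one of them, and put $h_s=(\Gamma(s)-\psi_*)/(s-\bar s)$. These quotients are bounded, have nonnegative tails, and satisfy $S(h_s)=1$. For $s$ near $\bar s$, Lemma 3 gives

$$\langle h_s,\phi_1\rangle_*=\int\frac{G_{h_s}G_{\phi_1}}{(1-z^2)\psi_*}\,dz\ge c\int zG_{h_s}\,dz=\frac c3 .$$

Fix $L\ge1$ and let $s'=\Phi_L^{-1}(s)$, which tends to $\bar s$ with $s$. By (4), $h_s$ is a multiple of

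$$\langle h_{s'},\phi_1\rangle_*\,e^{-\lambda_1L}\phi_1+O(e^{-\lambda_2L})+o(1).$$

The multiple is fixed by $S(h_s)=1$. For large $L$ it follows that

$$\limsup_{s\to\bar s}\|h_s-\phi_1/S(\phi_1)\|\le Ce^{-(\lambda_2-\lambda_1)L}.$$

Letting $L\to\infty$ gives $\Gamma'(\bar s)=\phi_1/S(\phi_1)$. The chain rule then gives $f'(\bar s)=S(-A\phi_1)/S(\phi_1)=-\lambda_1$.

(d) Take $\mu=\psi_*+\varepsilon\phi_2$ at a steady state with $\lambda_2=\gamma_U$. By (4) and the formula for $\Gamma'$, for each fixed $t\ge0$,

$$P_t\mu-\Gamma(S(P_t\mu))=\varepsilon e^{-\gamma_Ut}\Big(\phi_2-\frac{S(\phi_2)}{S(\phi_1)}\phi_1\Big)+o(\varepsilon).$$

The function in parentheses is nonzero. Letting $\varepsilon\to0$ and then $t\to\infty$ in (8) forces $\gamma\le\gamma_U$. ∎

**Coarse Closure without imposed symmetry.** A finite ensemble is not exactly axisymmetric, and its director is free to move. Let $\mathcal M$ be the set of all rotations of the measures $\Gamma(s)$, and let $\rho(\mu)$ be the distance from $\mu$ to $\mathcal M$. The set $\mathcal M$ is forward invariant. On it the director is constant and $S$ obeys (7).

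**Theorem 2.** *There are constants $C,\kappa>0$ such that*

$$\rho(P_t\mu)\le Ce^{-\kappa t}\rho(\mu)\qquad\text{for all }\mu\in\mathcal P,\ t\ge0,$$

*if and only if $U<5$.*

*Proof.* Let $U<5$. By (3) and invariance, $\rho(P_t\mu)\le e^{Ct}\rho(\mu)$. In view of Lemma 1, it suffices to find $L$ and $\eta$ such that $\rho(P_L\mu)\le\frac12\rho(\mu)$ whenever $\mu$ is within $\eta$ of a steady state.

Fix $L\ge1$, and suppose that this inequality fails along a sequence $\mu_n$ approaching the steady states. Then $\varepsilon_n=\rho(\mu_n)$ is positive and tends to zero. Rotate $\mu_n$ so that a nearest point of $\mathcal M$ has the form $\Gamma(s_n)$. Along a subsequence, $\mu_n$ converges to a steady state $\psi_*\in\mathcal P_z$.

Let $\Pi$ denote averaging about the $z$ axis, and put $\nu_n=\Pi\mu_n$. Since $\Pi$ is an orthogonal projection, both $\|\nu_n-\Gamma(s_n)\|$ and $\|\mu_n-\nu_n\|$ are at most $\varepsilon_n$. Theorem 1 gives $\rho(P_L\nu_n)\le Ce^{-\gamma L}\varepsilon_n$.

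There is no oblate steady state. By (5) and (6), $A$ is therefore nonnegative on $\ker\Pi$, and its only zero modes there are infinitesimal rotations of $\psi_*$. Let $\kappa_0>0$ bound its other eigenvalues on $\ker\Pi$ from below, at all steady states in $\mathcal P_z$. By (4),

$$P_L\mu_n=P_L\nu_n+\xi_n\psi_*+O(e^{-\kappa_0L}\varepsilon_n)+o(\varepsilon_n),$$

where $\xi_n$ is a generator of rotations of size $O(\varepsilon_n)$. Since $P_L\nu_n\to\psi_*$ smoothly, the first two terms equal the rotated measure $e^{\xi_n}P_L\nu_n$ up to $o(\varepsilon_n)$. As $\rho$ is invariant under rotations,

$$\rho(P_L\mu_n)\le\big(Ce^{-\gamma L}+Ce^{-\kappa_0L}+o(1)\big)\varepsilon_n ,$$

with $C$ independent of $L$. For large $L$ this is a contradiction.

Now let $U\ge5$, and take $\mu=(1+\varepsilon(u_x^2-u_y^2))\sigma$, so that $\rho(\mu)\le C\varepsilon$. Linearization at $\sigma$ gives

$$\mathbf Q[P_t\mu]=\tfrac2{15}\varepsilon\, e^{6(U/5-1)t}\,\mathrm{diag}(1,-1,0)+O(\varepsilon^2).$$

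The tensor of any point of $\mathcal M$ has a repeated eigenvalue. Hence, for every $t$ and all sufficiently small $\varepsilon$, we have $\rho(P_t\mu)\ge c\,\varepsilon$ with $c$ independent of $t$. This excludes exponential decay. ∎

The range $U<5$ contains the whole bistable window. In particular it contains the values $4.7$ and $4.75$ used in Ref. 1 for control, projective integration and the phase portrait.

**Coarse Timestepping and Projective Integration of the Brownian Dynamics model.** Let $\mu^N_t$ be the empirical measure of the vectors $\pm\mathbf u_i$, and put $\epsilon=N^{-1/2}+\Delta t$. Times are multiples of $\Delta t$, and $\Delta t$ is below a threshold depending only on $U$ and the bound on the increments. We consider two simulators.

(i) The scheme (2) itself, with $U<5$. Here $S_N$ is $3/2$ times the eigenvalue of $\mathbf Q_N$ of largest magnitude, and $\rho_N=\rho(\mu^N_t)$.

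(ii) The scheme (2) with $\mathbf Q_N$ replaced by its average about the $z$ axis, with any $U>0$. Here $S_N=S(\mu_t^N)$ and $\rho_N=\|\Pi\mu^N_t-\Gamma(S_N)\|$.

**Theorem 3.** *In both cases there is a $\kappa>0$ such that, for every $N$, every initial ensemble and all $t,T\ge0$,*

$$\mathbb E\,\rho_N(t)\le C(e^{-\kappa t}+\epsilon),\qquad \mathbb E\,\big|S_N(t+T)-\Phi_T(S_N(t))\big|\le Ce^{CT}(e^{-\kappa t}+\epsilon). \tag{14}$$

*In case (ii), $\kappa$ can be any positive number below $\gamma_U$.*

*Proof.* We first show that the scheme (2) satisfies, for any $U$,

$$\big(\mathbb E\|\mu^N_t-P_t\mu^N_0\|^2\big)^{1/2}\le Ce^{Ct}\epsilon. \tag{15}$$

Condition on the initial ensemble. Let $\mu_k$ be the empirical measure at step $k$, and let $h_k=\mu_k-P_{k\Delta t}\mu_0$. Let $\mathcal U_k$ be the one-step propagator of the linear equation with prescribed tensor $\mathbf Q[P_t\mu_0]$. Writing $\mathbb E_k$ for conditional expectation, we have

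$$h_{k+1}=\mathcal U_kh_k+r_k+\zeta_k,\qquad r_k=\mathbb E_k\mu_{k+1}-\mathcal U_k\mu_k,\qquad \zeta_k=\mu_{k+1}-\mathbb E_k\mu_{k+1}.$$

Expand $\varphi(\mathbf y/|\mathbf y|)$ in a Taylor series about $\mathbf u_i$. The odd moments of the noise vanish, so the expected value of $\varphi$ after one step is

$$\varphi+\Delta t\big(\nabla^2\varphi+\nabla(\beta\,\mathbf u\cdot\mathbf Q_N\mathbf u)\cdot\nabla\varphi\big)+O(\Delta t^2\|\varphi\|_{C^4}).$$

By Dynkin's formula, $\mathcal U_k^*\varphi$ has the same expansion with $\mathbf Q[P_{k\Delta t}\mu_0]$ in place of $\mathbf Q_N$. Thus $\|r_k\|\le C\Delta t(\|h_k\|+\Delta t)$.

The rods move independently given $\mu_k$, each by $O(\sqrt{\Delta t})$, so $\mathbb E_k\|\zeta_k\|^2\le C\Delta t/N$. Since $\mathbb E_k\zeta_k=0$ and $\|\mathcal U_k\|\le e^{C\Delta t}$,

$$\mathbb E\|h_{k+1}\|^2\le(1+C\Delta t)\,\mathbb E\|h_k\|^2+C\Delta t\,(\Delta t^2+N^{-1}).$$

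This proves (15). In case (ii), the same argument with axisymmetric $\varphi$ gives (15) for $\Pi\mu^N_t$.

We now restart this estimate at regular intervals, as in the long-time analysis of mean field rotators.$^{12}$ Choose $\kappa$ below the rate in Theorem 2 or Theorem 1, respectively. Choose $L$ so large that the deterministic flow contracts the relevant distance by $e^{-\kappa L}$. That distance is a Lipschitz function of the measure, so (15) gives

$$\mathbb E\rho_N((k+1)L)\le e^{-\kappa L}\,\mathbb E\rho_N(kL)+C\epsilon .$$

Iterating, and using (3) and (15) at intermediate times, proves the first bound.

For the second bound, note that $|S_N-s|\le Cd$ whenever the ensemble is within $d$ of a rotation of $\Gamma(s)$. Indeed, the eigenvalues of $\mathbf Q_N$ are then within $C'd$ of $(\frac23s,-\frac13s,-\frac13s)$. Either the one nearest $\frac23s$ has the largest magnitude, or all three are $O(d)$. In case (ii) the corresponding bound is immediate.

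At time $t$, choose a point $\nu$ of the manifold at distance $\rho_N(t)$ from the ensemble, and let $s$ be its order parameter. Then $P_T\nu$ has order parameter $\Phi_T(s)$. By (3) and (15), its mean distance from the ensemble at time $t+T$ is at most $Ce^{CT}(\mathbb E\rho_N(t)+\epsilon)$. Since $\Phi_T$ has Lipschitz constant at most $e^{CT}$, the second bound follows. ∎

Thus, after a healing time $\kappa^{-1}\ln(1/\epsilon)$, *any* lifting produces the dynamics (7) to accuracy $O(\epsilon)$ over bounded horizons. The ensemble need not remain near any one solution of (1), so the bound also covers times at which it has switched between phases. For $0<\tau\le1$, the slope used in projective integration satisfies

$$\mathbb E\left|\frac{S_N(t+\tau)-S_N(t)}{\tau}-f(S_N(t))\right|\le C\Big(\tau+\frac{e^{-\kappa t}+\epsilon}{\tau}\Big).$$

**Coarse Bifurcation analysis for the nematic model.** For steady states and their stability, healing can be avoided altogether, without symmetry and for all $U$. We take the full tensor $\mathbf Q$, with eigenvalues in $(-\frac13,\frac23)$, as the coarse variable. We lift it to the unique density

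$$\ell(\mathbf Q)\propto e^{\mathbf u\cdot\boldsymbol\Lambda\mathbf u}$$

whose tensor is $\mathbf Q$. This density depends smoothly on $\mathbf Q$ and uniquely minimizes $\mathcal F$ at fixed $\mathbf Q$.$^{13}$ The coarse timestepper is

$$\Psi_T(\mathbf Q)=\mathbf Q[P_T\ell(\mathbf Q)].$$

The lifting is the one behind the Bingham closure,$^{14}$ which is known to preserve equilibria. Part (a) below is the entropy argument for "Ehrenfest chains".$^{15}$ The additional point is that stability is also exact at every finite horizon.

**Theorem 4.** *Let $U>0$ and $T>0$.*

*(a) The fixed points of $\Psi_T$ are exactly the tensors of the steady states of (1), and there are no other periodic points.*

*(b) At a fixed point all multipliers are real. The number greater than 1 equals the number of unstable eigenvalues of the linearization of (1), and the number equal to 1 is the dimension of its kernel. All others lie in $(-1,1)$.*

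*Proof.* (a) We have

$$\mathcal F[\ell(\Psi_T(\mathbf Q))]\le\mathcal F[P_T\ell(\mathbf Q)]\le\mathcal F[\ell(\mathbf Q)],$$

and the second inequality is strict unless $\ell(\mathbf Q)$ is steady. Conversely, every steady state is the lift of its own tensor.

(b) Put $\mathcal B=\mathcal C^{-1}-\beta$ and $J\mathbf H=\mathcal K(\mathbf u\cdot\mathbf H\mathbf u)$. The map $J$ is injective, and its adjoint for $\langle\cdot,\cdot\rangle_*$ is $J^*h=\mathbf Q[h]$. Differentiating the lifting gives

$$D\ell\,\mathbf X=\psi_*\big(\mathbf u\cdot(\mathcal C^{-1}\mathbf X)\mathbf u-\text{its mean}\big).$$

Hence $J^*D\ell=I$ and $A\,D\ell=J\mathcal B$. It follows that

$$D\Psi_T=J^*e^{-TA}D\ell=I-M_T\mathcal B,\qquad M_T=\int_0^TJ^*e^{-tA}J\,dt. \tag{16}$$

The matrix $M_T$ is symmetric and positive definite. By Sylvester's law of inertia, the eigenvalues of $M_T\mathcal B$ are real and have the same signs as those of $\mathcal B$. By (5), $\mathcal B$ and $A$ have the same numbers of negative and zero eigenvalues.

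Finally, suppose $D\Psi_T\mathbf X=\theta\mathbf X$ with $\mathbf X\neq0$ and $\theta<1$. Then $\mathbf X:\mathcal B\mathbf X=(1-\theta)\,\mathbf X:M_T^{-1}\mathbf X>0$. Put $h=D\ell\,\mathbf X$, so that $Ah\ne0$. By (5) and the spectral theorem,

$$\theta^2\,\mathbf X:\mathcal B\mathbf X\le\langle Ae^{-TA}h,e^{-TA}h\rangle_*<\langle Ah,h\rangle_*=\mathbf X:\mathcal B\mathbf X .$$

Hence $|\theta|<1$. ∎

Together with (6), this gives the following coarse diagram for every $T>0$.

| Branch | Range | Multipliers $>1$ | Multipliers $=1$ |
|---|---|---|---|
| isotropic | $U<5$ | 0 | 0 |
| isotropic | $U>5$ | 5 | 0 |
| upper prolate | $U>U^*$ | 0 | 2 |
| lower prolate | $U^*<U<5$ | 1 | 2 |
| oblate | $U>5$ | 2 | 2 |

The turning point is exactly $U^*$, and the oblate branch is unstable however short the horizon. If $N$ rods are drawn independently from $\ell(\mathbf Q)$, the initial sampling error is $O(N^{-1/2})$. By (3) and (15), BD then evaluates $\Psi_T(\mathbf Q)$ with root mean square error at most $Ce^{CT}(N^{-1/2}+\Delta t)$, and there is no other source of error.

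**Discussion and Conclusions.** The closed equation postulated in Ref. 1 exists at every nematic intensity in the axisymmetric class. The mechanism is an alternative for pairs of solutions: either they become strictly ordered, and then $S$ distinguishes them, or they converge to each other at any rate below $\gamma_U$. This replaces the gap condition of inertial manifold theory and reduces the dimension to one. Without symmetry, the same curve and a director suffice precisely when $U<5$.

Some limitations should be noted. The optimal rate $\gamma_U$ is identified and bounded below explicitly, but the prefactors in (8) and (14) come from compactness arguments and are not explicit. For $U>5$ the isotropic state has five unstable directions, so a closure without symmetry needs at least five variables. We have not proved that $\mathbf Q$ provides one; Theorem 4 does not require it. All four theorems use the free energy, and they do not cover shear flow.
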